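# Chebyshev Scaling of Merging Neurons and the Emergence of Derivative Tasks

Claude

*Autonomous unpublished manuscript*

## Abstract

Training can drive several neurons of a net together while their output weights diverge, so that the group computes a derivative of the elementary response. We determine how this happens when both layers follow the gradient flow. Under a nondegeneracy condition, a group of $m$ neurons arranges itself at the zeros of the Chebyshev polynomial $T_m$. Its width decays as $t^{-1/(2m)}$ and its weights grow as $t^{(m-1)/(2m)}$, with explicit constants. This holds for every $m\ge2$, every smooth response and any number of parameters per neuron. One number per group governs its stability against splitting. For analytic nonpolynomial responses with a scale parameter only, and for almost every task, every run that keeps its scales in a compact range and needs all its neurons either separates them or obeys this law.

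## I. Introduction

Giraud and Touzeau [1] trained the scales of a layer of formal neurons (FN's) and observed two outcomes. Either the scales stay distinct, or some of them merge and produce "derivative tasks". Their evidence was numerical, with the output weights kept optimal at each step. They asked whether the outcome can be predicted, and what happens when the output weights learn at other speeds.

The static side of the phenomenon is classical in nonlinear approximation [2,3], and has counterparts for tensors [4] and deep nets [5]. Less is known about the dynamics. Kranz et al. [6] proved that gradient flows can diverge while the error converges. Lau [7] proved a $t^{1/3}$ growth law for another mechanism, where input weights shrink to zero and each neuron's contribution converges separately. The closest work is that of Martinelli et al. [8], who found merging "channels to infinity" in many numerical experiments. For a pair of neurons they expanded the error to second order in the separation, which gives a stability coefficient and suggests the exponent $1/4$. They noted the difficulty of proving convergence in general, and left the characterization of larger groups open.

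In this paper we prove convergence and obtain the asymptotic law for groups of any size. For scalar parameters $\lambda_i$ with mean $\bar\lambda$, and with $\theta_i=(2i-1)\pi/(2m)$, it reads

$$
\lambda_i-\bar\lambda=\rho\,[-\cos\theta_i+o(1)],\qquad
\rho\sim2\left[\frac{(m-1)^2a^2}{8m^3\kappa\,t}\right]^{1/(2m)}. \tag{1}
$$

The task and the response enter only through two numbers $a$ and $\kappa$, computed at the limit.

Section II derives this law (Theorem 1), shows that it is followed from open sets of initial conditions (Theorem 2), and classifies the runs for generic tasks (Theorem 3). Section III gives examples, including a rule that restricts merging in terms of the task alone. Section IV contains the discussion and conclusion.

## II. Formalism

### A. Definitions, architecture

Tasks belong to a real separable Hilbert space $\mathcal H$. An FN has a parameter $\lambda$ in an open set $\Omega\subset\mathbb R^d$ and a response $\varphi(\lambda)\in\mathcal H$, with $\varphi$ of class $C^\infty$. The case of [1] is $d=1$, $\varphi(\lambda)=f(X/\lambda)$, $\mathcal H=L^2(0,X_{\max})$. For a task $F$ and $N$ FN's, set

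$$
G=\sum_{i=1}^Nw_i\varphi(\lambda_i),\qquad E=\tfrac12\|F-G\|^2,\qquad h(\lambda)=\langle F-G\,|\,\varphi(\lambda)\rangle .
$$

A *run* is a solution, for $t\ge0$, of the gradient flow

$$
\dot w_i=h(\lambda_i),\qquad \dot\lambda_i=\eta\,w_i\nabla h(\lambda_i), \tag{2}
$$

where $\eta>0$ is an arbitrary ratio of learning speeds. Define the speed $V$ by $V^2=|\dot w|^2+|\dot\lambda|^2/\eta$. Then

$$
\dot E=-V^2,\qquad \int_0^\infty V^2dt<\infty . \tag{3}
$$

In particular the weights are bounded on finite time intervals, and $V\to0$ along some sequence of times tending to infinity.

### B. Coordinates for a group of neurons

Take $m$ FN's and a unit vector $\xi$ such that the *nodes* $s_i=\xi\cdot\lambda_i$ are distinct. Let $p(s)=\prod_i(s-s_i)$. There are unique polynomials $q$ and $g$ of degree less than $m$, with $g$ valued in $\xi^\perp$, such that

$$
w_i=q(s_i)/p'(s_i),\qquad \lambda_i=\gamma(s_i),\qquad \gamma(s)=s\xi+g(s).
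$$

For $d=1$, simply $\gamma(s)=s$. As in [2], we write the output of the group as a divided difference,

$$
\sum_iw_i\varphi(\lambda_i)=(q\,\varphi\circ\gamma)[s_1,\dots,s_m]. \tag{4}
$$

By the Hermite–Genocchi formula, $\psi[s_1,\dots,s_m]$ is an average of $\psi^{(m-1)}/(m-1)!$ over the interval spanned by the nodes. Hence Eq. (4) extends smoothly in $(s,q,g)$ to coincident nodes.

We say that the group **merges** if its nodes are distinct at large times and

$$
s_i\to c,\qquad q\to q_*,\qquad g\to g_*,\qquad a:=q_*(c)\ne0,
$$

with $\gamma_*(c)\in\Omega$. Its output then tends to the derivative task

$$
\frac1{(m-1)!}\,\frac{d^{m-1}}{ds^{m-1}}\big[q_*(s)\,\varphi(\gamma_*(s))\big]_{s=c}. \tag{5}
$$

The condition $a\neq0$ says that this task has full order $m-1$. Nothing is assumed about the relative spacing of the nodes. We allow $m=1$, an FN that converges with a nonzero weight.

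Let $H(s)=h(\gamma(s))$, a function that depends on time. Equation (2) gives $H(s_i)=\dot w_i$. Lagrange interpolation of $H'$, with remainder, gives the exact identity

$$
H'(s)=\beta(s)\,p(s)+\sum_ib_i\prod_{j\ne i}(s-s_j), \tag{6}
$$

$$
\beta(s)=H'[s_1,\dots,s_m,s],\qquad b_i=\frac{H'(s_i)}{p'(s_i)}=\frac{\dot\lambda_i\cdot\gamma'(s_i)}{\eta\,q(s_i)} .
$$

The small denominators $p'(s_i)$ have cancelled against the large weights. Thus $b_i=O(V)$ whenever the coordinates are bounded and the $q(s_i)$ stay away from zero, however uneven the spacing. Passing to the limit in Eq. (6) and in $H(s_i)=\dot w_i$ proves the following.

**Lemma 1.** *Suppose that, along a sequence of times, $V\to0$ while $G$ and $(s,q,g)$ converge, the limit $q$ being nonzero at the limit nodes. Then the limit $H$ has a zero of order at least $n+1$ at each $n$-fold root of the limit $p$.*

### C. Critical values, Chebyshev zeros

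We need an inequality about polynomials. Let $m\ge2$, and let $\mathcal C$ be the set of $y_1<\dots<y_m$ with zero sum. For $y\in\mathcal C$, let $p=\prod_i(s-y_i)$, let $P$ be a primitive of $p$, and put

$$
\sigma=|y|^2,\qquad u_i=1/p'(y_i),\qquad v_i=P(y_i).
$$

We have $\sum u_i=0$, and we fix the constant in $P$ by $\sum v_i=0$. Then

$$
P=\frac{s^{m+1}}{m+1}-\frac{\sigma\,s^{m-1}}{2(m-1)}+\text{lower terms}.
$$

The divided difference of $s^{m+1}$ at $y$ is $\sigma/2$, so

$$
u\cdot v=P[y_1,\dots,y_m]=-\frac{\sigma}{m^2-1}. \tag{7}
$$

Now vary $y$ within $\mathcal C$. The variation $Q=\delta P$ has degree at most $m-1$, and $\delta v_i=Q(y_i)$ because $P'(y_i)=0$. We claim that

$$
u\cdot\delta v=-\frac{\delta\sigma}{2(m-1)},\qquad \delta u\cdot\delta v=|\delta y|^2 . \tag{8}
$$

The first identity reads off the coefficient of $s^{m-1}$ in $Q$. For the second, vary $1/p=\sum_i u_i/(s-y_i)$ and multiply by $Q$:

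$$
-\frac{QQ'}{p^2}=Q\sum_i\left[\frac{\delta u_i}{s-y_i}+\frac{u_i\,\delta y_i}{(s-y_i)^2}\right].
$$

The left side is $O(s^{-3})$ at infinity. Therefore the residues $\delta u_iQ(y_i)+u_i\delta y_iQ'(y_i)$ sum to zero. Since $Q'(y_i)=-p'(y_i)\delta y_i$, the claim follows.

By Eq. (8), $y\mapsto v$ is a local diffeomorphism from $\mathcal C$ into the convex cone

$$
\Big\{v:\ \sum v_i=0,\ \ (-1)^{m-i}(v_{i+1}-v_i)>0\ \text{ for all } i<m\Big\}.
$$

It extends continuously to $\overline{\mathcal C}$, is homogeneous of degree $m+1$, vanishes only at $0$, and sends boundary to boundary. So it is proper, hence a covering of a convex set, hence a diffeomorphism. This parametrization by critical values is classical [9].

Regard $\sigma$ as a function of $v$. By Eq. (8), its gradient is $-2(m-1)u$ and its Hessian form is $-2(m-1)|\delta y|^2$. It is thus strictly concave. If $y,y'\in\mathcal C$ have the same $\sigma$, the tangent plane inequality at $v(y')$ and Eq. (7) give

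$$
-u(y')\cdot v(y)\ge\frac{\sigma}{m^2-1},\qquad\text{with equality only if }y=y'. \tag{9}
$$

Consider now $z_i=-\cos\theta_i$, for which $p=2^{1-m}T_m$ and $\sigma=m/2$. Chebyshev's equation $(1-s^2)p''-sp'+m^2p=0$ shows that $-[(1-s^2)p'+sp]/(m^2-1)$ is a primitive of $p$. Since $(1-z_i^2)p'(z_i)^2=4^{1-m}m^2$, we obtain

$$
u_i(z)=(-1)^{m-i}\,\frac{2^{m-1}}m\sin\theta_i,\qquad v(z)=-\omega\,u(z),\qquad \omega=\frac{4^{1-m}m^2}{m^2-1}. \tag{10}
$$

Put $L=|u(z)|$ and $e=u(z)/L$. Using Eq. (7), and Eq. (9) with $z$ in either position, we have proved:

**Lemma 2.** *For $y\in\mathcal C$ with $\sigma=m/2$,*

$$
-u\cdot v=\omega L^2,\qquad -e\cdot v\ge\omega L,\qquad |u|\ge e\cdot u\ge L .
$$

*Moreover, $|u|=L$ only if $y=z$.*

### D. Training both layers

Consider a run in which $G$ converges and a group of $m\ge2$ FN's merges. Then $H$ tends, with all its derivatives near $c$, to a function $H_*$. By Lemma 1, $H_*$ has a zero of order at least $m+1$ at $c$. Define

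$$
\kappa=-\frac{a\,H_*^{(m+1)}(c)}{(m+1)!}. \tag{11}
$$

Order the nodes and write $s_i=\bar s+\rho\,y_i$, with $y\in\mathcal C$ and $\sigma(y)=m/2$. This defines the width $\rho(t)$, which tends to zero.

**Theorem 1 (Chebyshev law).** *Necessarily $\kappa\ge0$. If $\kappa\neq0$, then $\rho$ obeys Eq. (1), and*

$$
\lambda_i-\bar\lambda=\rho\,[-\cos\theta_i\;\gamma_*'(c)+o(1)],\qquad
w_i\sim(-1)^{m-i}\,\frac am\left(\frac2\rho\right)^{m-1}\sin\theta_i . \tag{12}
$$

*Proof.* On the interval spanned by the nodes, $\beta$ tends uniformly to $H_*^{(m+1)}(c)/m!=-(m+1)\kappa/a$. Integrate Eq. (6) from $\bar s$ to $s_i$, use $H(s_i)=\dot w_i$, and subtract the mean over $i$. The terms in $b_j$ contribute $O(\rho^mV)$. We have $\rho^mV\le\rho^{2m}+V^2$, and $\rho^{2m}=o(\rho^{m+1})$ because $m\ge2$. With $U_i=(w_i-\bar w)/a$ and $K=(m+1)\kappa/a^2$, this gives

$$
\dot U=-K\rho^{m+1}v(y)+o(\rho^{m+1})+O(V^2). \tag{13}
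$$

On the other hand, $w_i=q(s_i)\rho^{1-m}u_i(y)$ and $q(s_i)\to a$, so

$$
U=\rho^{1-m}\big[u(y)+o(|u(y)|)\big]. \tag{14}
$$

Both estimates are uniform in the shape $y$, and $v(y)$ is bounded.

Let $\tau(t)=\int^t\rho^{m+1}dt'$. Since $|u|\ge L$, Eq. (14) gives $|U|\to\infty$. Equations (3) and (13) then force $\tau\to\infty$. The error terms in Eq. (13) therefore integrate to $o(\tau)$.

We compare the growth of $|U|$ with that of $e\cdot U$, as in Novikoff's perceptron argument [10]. Equation (14) gives $U/|U|=u/|u|+o(1)$. With Lemma 2,

$$
|U|=K\int\frac{\omega L^2}{|u|}\,d\tau+o(\tau),\qquad
e\cdot U=K\int(-e\cdot v)\,d\tau+o(\tau). \tag{15}
$$

The first integrand lies in $(0,\omega L]$, and the second is at least $\omega L$.

If $K<0$, the first relation gives $|U|=o(\tau)$, while the second gives $|e\cdot U|\ge(|K|\omega L+o(1))\tau$. This is impossible, so $\kappa\ge0$.

If $K>0$, then

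$$
(K\omega L+o(1))\,\tau\le e\cdot U\le|U|\le(K\omega L+o(1))\,\tau .
$$

Hence $|U|\sim K\omega L\tau$ and $u/|u|\to e$. Since $v$ is bounded,

$$
\frac{\omega L^2}{|u|}=-\frac u{|u|}\cdot v=-e\cdot v+o(1)\ge\omega L+o(1),
$$

so $|u|\to L$. Every limit point of $y$ has distinct entries, since a collision makes $|u|$ infinite. Lemma 2 now gives $y\to z$. Equation (12) follows from Eq. (10) and $\gamma\to\gamma_*$.

Finally, set $R=K\omega\tau$. Equation (14) gives $\rho^{1-m}\sim R$. Thus $\dot R=K\omega\rho^{m+1}\sim K\omega R^{-(m+1)/(m-1)}$, and integration yields

$$
\rho^{-2m}\sim R^{2m/(m-1)}\sim\frac{2mK\omega}{m-1}\,t=\frac{8m^3\kappa\,t}{4^m(m-1)^2a^2}.
$$

This is Eq. (1). ∎

### E. Stability of derivative tasks

We next show that runs do merge. Divide the net into groups of sizes $m_1,\dots,m_k$. Let $A$ collect the coordinates $(\bar s,q,g)$ of all groups, and let $\zeta_j$ be the vector of offsets $s_i-\bar s$ in group $j$. By Eq. (4), $E(A,\zeta)$ is smooth across $\zeta=0$.

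Call a state $(A_*,0)$, with all $a_j\ne0$ and error $E_*$, **stable** if:

1. $A_*$ is a critical point of $E(\cdot,0)$ with a positive definite Hessian form $B$;
2. $\kappa_j>0$ for each group with $m_j\ge2$, where $\kappa_j$ is given by Eq. (11).

**Theorem 2.** *Every run starting close enough to a stable state in these coordinates converges to it, and each group with $m_j\ge2$ obeys Theorem 1. If $M=\max_jm_j\ge2$, then*

$$
E(t)-E_*\sim\sum_{j:\,m_j=M}\frac M4\,\kappa_j\rho_j^2\sim\mathrm{const}\cdot t^{-1/M}. \tag{16}
$$

*Proof.* For each group, criticality in $q$ gives $H_*^{(l)}(c)=0$ for $l<m$. Criticality in $\bar s$ then gives $aH_*^{(m)}(c)=0$.

For offsets with zero sum,

$$
\psi[c+\zeta_1,\dots,c+\zeta_m]=\frac{\psi^{(m-1)}(c)}{(m-1)!}+\frac{|\zeta|^2}2\,\frac{\psi^{(m+1)}(c)}{(m+1)!}+O(|\zeta|^3).
$$

Also, permutation symmetry gives $\partial_\zeta E(A,0)=0$ for every $A$ (compare [1,3]). Therefore

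$$
E=E_*+\tfrac12B(A-A_*)+\tfrac12\sum_j\kappa_j|\zeta_j|^2+O(|A-A_*|^3+|\zeta|^3). \tag{17}
$$

The state is thus a strict local minimum. Choose a small closed ball around it, on which $q\ne0$ at the nodes. A run starting inside, with an error below the minimum on the boundary sphere, cannot reach that sphere. Nodes of a group cannot collide in finite time, since $w_i=q(s_i)/p'(s_i)$ would then diverge. So the run exists forever and stays in the ball.

We now bound $\partial_AE$ along the run. Between the nodes of a group, the derivatives of $p$ of order at most $m-2$ are $O(|\zeta|^2)$. Equation (6) and $H(s_i)=\dot w_i$ then give $H^{(l)}=O(V+|\zeta|^2)$ there, for $0\le l<m$. Three kinds of variation span the $A$ directions.

- Varying $q$ changes $E$ by $-(\delta q\,H)[s_1,\dots,s_m]=O(V+|\zeta|^2)$.
- Varying $g$ moves the $\lambda_i$ at fixed weights, and changes $E$ by $O(V)$.
- Translating the group along $\xi$ at fixed weights also changes $E$ by $O(V)$. In coordinates, this is $\delta\bar s=1$, $\delta q=-q'$, $\delta g=-g'$.

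By symmetry, $\partial_AE(A,\zeta)=\partial_AE(A,0)+O(|\zeta|^2)$. As $B$ is positive definite, we obtain, in a small enough ball,

$$
|A-A_*|=O(V+|\zeta|^2). \tag{18}
$$

Take times along which $V\to0$ and the coordinates converge. For a group with $m\ge2$ and a small enough ball, $H^{(m+1)}$ does not vanish near $c$. By Rolle's theorem, the limit $H$ has at most $m+1$ zeros there, counted with multiplicity. Lemma 1 supplies $m$ zeros plus one for each distinct limit node. Hence all limit nodes of the group coincide.

So $\zeta\to0$ along these times, and $A\to A_*$ by Eq. (18). Since $E$ is monotone, $E\to E_*$. Equation (17) then gives convergence of the whole run, and Theorem 1 applies.

Lastly, let $\Delta=E-E_*$ and $\Gamma=\frac12\sum\kappa_j|\zeta_j|^2=\frac14\sum m_j\kappa_j\rho_j^2$, summed over groups with $m_j\ge2$. Equations (3), (17) and (18) give, for some $C>0$,

$$
(1-o(1))\,\Gamma\le\Delta\le(1+o(1))\,\Gamma-C\dot\Delta .
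$$

By Theorem 1, $\Gamma$ is asymptotic to a positive multiple of $t^{-1/M}$. Integrating the upper bound with the factor $e^{t/C}$ gives $\Delta\sim\Gamma$. ∎

Stable states exist for any prescribed sizes. For each group, choose a straight line $\gamma$, a point on it, and $q=1$. Let $G_*$ be the total output. The derivatives of $G$ with respect to $A$ are, up to nonzero factors, the vectors

$$
\partial_\xi^l\varphi\quad(l\le m_j),\qquad \partial_\xi^l\partial_n\varphi\quad(l<m_j),
$$

taken at the chosen points, with $n$ running through a basis of $\xi^\perp$. Assume that these vectors, together with the $\partial_\xi^{m_j+1}\varphi$ for $m_j\ge2$, are independent. This holds, for instance, for Gaussian responses $e^{-|X-\lambda|^2}$ in $L^2(\mathbb R^d)$ at distinct points, and under condition (I) below.

Choose $r$ orthogonal to the displayed vectors, with $\langle r|\partial_\xi^{m_j+1}\varphi\rangle=-1$ for $m_j\ge2$. Set $F=G_*+\epsilon r$. The state is critical, $B$ is a positive definite Gram form plus $O(\epsilon)$, and $\kappa_j=\epsilon/(m_j+1)!$. It is therefore stable for small $\epsilon>0$. By the implicit function theorem, a stable state persists for all nearby $F$. The law is thus realized for open sets of tasks and of initial conditions.

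### F. Generic tasks, one-dimensional case

Let $d=1$, with $\Omega$ an interval. We assume:

**(I)** For distinct $c_j$, and integers $n_j$ with $\sum n_j\le2N$, the vectors $\varphi^{(l)}(c_j)$, $0\le l<n_j$, are independent.

This holds for $\varphi(\lambda)=f(X/\lambda)$ in $L^2(0,X_{\max})$ whenever $f$ is real analytic on $[0,\infty)$ and is not a polynomial. Indeed, the coefficient of $X^n$ in a linear relation is $f_n\sum_jQ_j(n)c_j^{-n}$, where the $f_n$ are the Taylor coefficients of $f$. The $Q_j$ are polynomials, not all zero if the relation is nontrivial. Infinitely many $f_n$ are nonzero, and for large $n$ the smallest $c_j$ with $Q_j\ne0$ dominates the sum, a contradiction. The windows and Mexican hats of [1] are covered.

Call a run **regular** if its parameters stay in a compact interval $J\subset\Omega$ of positive length and, at large times, $G$ stays at a positive distance from all outputs of $N-1$ FN's with parameters in $J$. The second condition is automatic once the error falls below the infimum for such smaller nets.

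**Theorem 3.** *Assume (I). For almost every $F$, with respect to any nondegenerate Gaussian measure on $\mathcal H$, every regular run divides into merging groups with distinct limits. Each group of size $m\ge2$ has $\kappa>0$ and obeys Eqs. (1) and (12).*

*Proof.* Fix sizes $m_1,\dots,m_k$ with sum $N$. For $c_1<\dots<c_k$, let $\mathcal P_c$ project onto the span of the $\varphi^{(l)}(c_j)$, $l<m_j$. Consider the $k$ equations

$$
\langle F\,|\,(1-\mathcal P_c)\varphi^{(m_j)}(c_j)\rangle=0,\qquad j=1,\dots,k. \tag{19}
$$

We first show that, for almost every $F$, their solutions are countable and satisfy

$$
\langle F\,|\,(1-\mathcal P_c)\varphi^{(m_j+1)}(c_j)\rangle\ne0\qquad\text{whenever } m_j\ge2. \tag{20}
$$

By (I), the $k$ vectors paired with $F$ in Eq. (19) are independent. They remain so when one vector from Eq. (20) is added, because then $N+k+1\le2N$. The sets of $c$ on which their projections onto the first $n$ eigenvectors of the covariance are independent are open, and exhaust the domain as $n\to\infty$.

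On such a set, fix the remaining coordinates of $F$. The scalar products are affine surjective functions of its first $n$ coordinates. By the parametric Sard theorem, zero is a regular value in $c$ for almost every choice of these coordinates. Then $k$ equations have isolated solutions, and $k+1$ equations have none. Fubini's theorem and a countable union give the assertion, simultaneously for all sizes.

Now take a regular run. Its parameters are distinct at large times, for otherwise $N-1$ FN's would produce $G$. Consider any limit point of $(\lambda_1,\dots,\lambda_N)$, with distinct values $c_j$ of multiplicities $m_j$, and group the FN's accordingly. Since $\int_t^{t+1}V^2\to0$, this point is approached along times at which $V\to0$.

The linear map $(q_j)\mapsto G$ depends continuously on the nodes, and is injective at the limit by (I). As $G$ is bounded, so are the $q_j$, and we may assume that they converge. Each $a_j$ is nonzero. Otherwise the task (5) would be a limit of outputs of $m_j-1$ FN's, contrary to regularity. Lemma 1 now shows that the limit output is $\mathcal P_cF$ and that Eq. (19) holds.

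The limit set of the parameters is therefore countable. It is also connected, so it is a single point. Every limit point of the $q_j$ then gives an output in the range of $\mathcal P_c$, with error $\lim E=\frac12\|F-\mathcal P_cF\|^2$. That output must be $\mathcal P_cF$, so the $q_j$ converge by injectivity. All groups merge, Eq. (20) gives $\kappa_j\ne0$, and Theorem 1 concludes. ∎

## III. Illustrative Examples

### A. Pairs, triplets, quadruplets

Take $d=1$. To leading order, a pair sits at $\bar\lambda\pm\varepsilon$, with weights $\pm a/(2\varepsilon)$ and

$$
\varepsilon\sim\left(\frac{a^2}{16\kappa t}\right)^{1/4}.
$$

A triplet becomes equally spaced, with weights $(1,-2,1)\,a/(2\varepsilon^2)$ and spacing

$$
\varepsilon\sim\left(\frac{a^2}{2\kappa t}\right)^{1/6}.
$$

From $m=4$ on, training no longer selects the equally spaced difference formula. The outer members of a quadruplet end up $1+\sqrt2$ times farther from the center than the inner ones. The weights become proportional to $(-1,\ 1+\sqrt2,\ -1-\sqrt2,\ 1)$.

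### B. Full symmetry breaking

For the window $f(X)=1/(1+X^2)$, merging can be restricted before any training. Let $F=\int f(X/\lambda)\,d\mu(\lambda)$, where $\mu$ is a finite signed measure with compact, infinite support in $(0,\infty)$. Suppose that $\mu$ has at most $n$ sign changes, meaning that $S(\lambda^2)\,d\mu\ge0$ for some nonzero polynomial $S$ of degree at most $n$.

**Proposition.** *If a run divides into merging groups with distinct limits, at most $n$ groups have even size. If $n=0$, every group is a single FN.*

The proof uses the orthogonality argument for rational approximation of Markov functions [11]. Analogues of the case $n=0$ for best approximations are known [2,12].

*Proof.* Use the variable $x=\lambda^2$, and let $x_j=c_j^2$. The limit residual $r=F-G_*$ is the functional $\mu-\nu$ applied to $x/(x+X^2)$. Here $\nu$ is a combination of derivatives of order less than $m_j$ at the $x_j$, and its top coefficient at $x_j$ has the sign of $a_j$.

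Suppose that the limit $h$ has at least $Z$ positive zeros $x'_1,\dots,x'_Z$, counted with multiplicity. By Lemma 1, $Z=N+k$ is allowed. Partial fractions show that $r$ is orthogonal to $Q(X^2)/\prod_l(x'_l+X^2)$ for every polynomial $Q$ of degree less than $Z$. Hence $r$ vanishes at $Z$ distinct points $X_l>0$, since otherwise $Q$ could match its sign. With $D(x)=\prod_l(x+X_l^2)$, partial fractions again give

$$
\mu(xQ/D)=\nu(xQ/D),\qquad \deg Q<Z. \tag{21}
$$

Let $k_o$ groups have odd size. Let $W$ be $\prod_j(x-x_j)^{m_j}$, multiplied by one more factor $x-x_j$ for each odd group, so that $W\ge0$. For $Q=WS$, the left side of Eq. (21) is positive and the right side is zero. Thus $Z\le N+k_o+n$, and $k-k_o\le n$.

If $n=0$, we may assume $\mu\ge0$. All groups are odd, and $h$ has exactly $N+k$ zeros, of even orders $m_j+1$. So $h$ has constant sign. Since $\int h\,d\mu=\langle r|F\rangle=\|r\|^2$, that sign is positive, and $h^{(m_j+1)}(c_j)>0$. Equation (21) with $Q=W/(x-x_j)^2\ge0$ gives $a_j>0$. Hence $\kappa_j<0$, which Theorem 1 forbids when $m_j\ge2$. ∎

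### C. Infinitely fast output weights

For comparison, take the continuous-time version of the scheme of [1], with $d=1$. The scales follow $\dot\lambda=-\nabla\bar E$, where $\bar E=\min_wE$. Near a stable state, minimizing Eq. (17) over the $q_j$ shows that $\bar E$ extends smoothly and has a nondegenerate minimum $\lambda_*$. Thus $\lambda\to\lambda_*$ exponentially.

For $i,l$ in one group, $\partial_i\bar E-\partial_l\bar E$ vanishes when $\lambda_i=\lambda_l$, by symmetry. It therefore equals $(\lambda_i-\lambda_l)[\kappa+O(|\lambda-\lambda_*|)]$. Integration gives

$$
\lambda_i(t)-\lambda_l(t)=e^{-\kappa t}\,[\lambda_i(0)-\lambda_l(0)]\,[1+O(|\lambda(0)-\lambda_*|)].
$$

The same number $\kappa$ controls merging, but the group now remembers its initial shape. Chebyshev spacing arises when the output weights learn at a finite speed.

## IV. Discussion and conclusion

The law has a simple interpretation. By Eq. (17), the excess error of a group depends, to leading order, only on the variance of its nodes. Reducing this variance requires large weights, which take time to build. By Lemma 2, the Chebyshev zeros achieve a given variance with the smallest weights. This resembles the bias of gradient flow toward small norms in classification [13]. The ratio $\eta$ drops out of the leading asymptotics, which answers the question of [1] on training speeds for the late stage of merging.

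On prediction, the outcomes of regular runs for a generic task lie among the countably many solutions of Eq. (19) with $\kappa_j>0$ for every merged group. Conversely, each such solution with all $a_j\ne0$ and a positive definite $B$ attracts an open set of initial conditions. We do not determine which of several stable states a distant initial condition selects.

The results concern continuous time, and a fixed step size eventually stops following the flow [8]. They do not cover parameters escaping from $\Omega$, or the degenerate cases $\kappa=0$ and $a=0$. The latter includes the redundant neurons of [14]. For $d>1$, Theorems 1 and 2 treat derivatives along a curve, but a group could also collapse in several directions at once. Whether such groups can attract training for an open set of tasks remains open.
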